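\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathsf{X}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Heun-Askey-Wilson relations and a bilinear form on tridiagonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the homomorphism, due to Baseilhac, Tsujimoto, Vinet and Zhedanov, from the Heun-Askey-Wilson algebra to the Askey-Wilson algebra. The second defining relation of each algebra is read as a value of one symmetric bilinear form, for which left and right multiplication by the common generator are adjoint. The homomorphism then follows by multiplying two linear polynomials in commuting variables. The structure constants are obtained in closed form, for all values of the parameters. The characterization of the Heun operator of Askey-Wilson type by its degree raising property is also rederived.
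\end{abstract}

\maketitle

\section{Introduction}

We give here a short proof of the following result of Baseilhac, Tsujimoto, Vinet and Zhedanov \cite[Proposition 3]{BTVZ}: if $X,Y$ generate the Askey-Wilson (AW) algebra \cite{Zh}, then $X$ and
\begin{equation}\label{W}
W=\tau_1XY+\tau_2YX+\tau_3X+\tau_4Y+\tau_0
\end{equation}
obey the two cubic relations that define the Heun-Askey-Wilson (HAW) algebra.

The element \eqref{W} is the algebraic Heun operator of Gr\"unbaum, Vinet and Zhedanov \cite{GVZ}. For a Leonard pair, Nomura and Terwilliger had shown that such elements are exactly the maps that are tridiagonal in both eigenbases \cite{NT}. Cubic relations involving $W$ were found for the big $q$-Jacobi operators in \cite{BVZ}, for the AW algebra in \cite{BTVZ}, and for the Racah and Bannai-Ito algebras in \cite{BCTVZ}. The only proof in the AW algebra that we know of is the one in \cite{BTVZ}. It substitutes \eqref{W} in the relations, reduces the outcome to a chosen list of monomials (fifteen for the second relation), and solves the equations obtained by setting every coefficient to zero. The reduction uses the quartic central element $\Omega$ of the AW algebra. Neither the equations nor the verification that $\Omega$ is central are displayed there.

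In the present proof the relations are never expanded and there are no equations to solve. Let $L$ and $R$ be left and right multiplication by $X$. Up to a polynomial in $X$, the element $W$ is $SY$ with $S=\tau_1L+\tau_2R+\tau_4$. We introduce a bilinear form such that the second AW relation prescribes $\fm YY$, the second HAW relation prescribes $\fm WW$, and $L^*=R$. Then $\fm{SY}{SY}=\fm{Y}{S^*SY}$, and it remains to multiply $S^*$ by $S$. The same form shows that $\Omega$ is central, so that no earlier result has to be quoted.

Several ingredients have precedents. The polynomial $P$ below, the factorization behind \eqref{circ2}, and the device used in Section 4 of bounding the degree of an element that commutes with $X$, all occur in the work of Terwilliger and Vidunas on Leonard pairs \cite{TV}. The diagonal case of Lemma \ref{form}(i) is essentially the Jacobi identity computation of \cite[Section 2]{BTVZ}; it is also an instance of the standard identity satisfied by the cyclic derivatives of a potential (see \cite[Section 2.2]{CPV}). The element $\Omega$ goes back to \cite{Zh}, and the coefficients \eqref{kmn} appear, up to a common factor and for another purpose, in \cite[Section 3.1]{BTVZ}. We have not met the bilinear form or its adjointness property elsewhere.

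The paper is organized in the following way. Section 2 recalls the HAW algebra and constructs the form. Section 3 proves that $\Omega$ is central and establishes the homomorphism. Section 4, which is not needed for that proof, treats the realization by $q$-difference operators. Section 5 concludes, and the structure constants are listed in Appendix A.\vspace{2mm}

{\bf Notations:} Algebras are unital, associative and over $\C$. The parameter $q$ is any nonzero number, $\beta=q^2+q^{-2}$ and $\rho=\beta-2$. As usual $[U,V]=UV-VU$ and $\{U,V\}=UV+VU$. A prime denotes $d/dx$. When a polynomial $u(x)$ occurs in an identity between elements of an algebra, $u$ stands for $u(X)$.

\section{The Heun-Askey-Wilson algebra and a bilinear form}
In this section, the HAW relations are recalled and then rewritten by means of a bilinear form.

\begin{definition}[\cite{BTVZ}]
The algebra HAW has generators $\sX,\sW$ and relations
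\begin{align}
[\sX,[\sX,\sW]]&=\rho\,\sX\sW\sX+e_1\sX^3+b_1\sX^2+b_2\{\sX,\sW\}+b_3\sX+b_4\sW+b_5,\label{haw1}\\
[\sW,[\sW,\sX]]&=\rho\,\sW\sX\sW+e_2\sX^3+e_3\sX\sW\sX+e_4\sX^2+\tilde b_1\{\sX,\sW\}+b_2\sW^2+\tilde b_3\sW+b_6\sX+b_7,\label{haw2}
\end{align}
where $e_3=(\beta+1)e_1$, $\tilde b_1=b_1+e_1b_2$ and $\tilde b_3=b_3+e_1b_4$.
\end{definition}

The structure constants are scalars, except that $b_6,b_7$ are allowed to be central elements, as they are in \cite[Appendix A]{BTVZ}. We collect eight of them in two polynomials:
\begin{equation}\label{FE}
F(x)=e_1x^3+b_1x^2+b_3x+b_5,\qquad E(x)=e_2x^3+e_4x^2+b_6x+b_7.
\end{equation}

\subsection{Tridiagonal elements and the form}
Fix an element $X$ of an algebra and two scalars $a_2,a_4$. The operators $LU=XU$ and $RU=UX$ commute. Put
\[
P=L^2-\beta LR+R^2-a_2(L+R)-a_4,\qquad p(x)=-\rho x^2-2a_2x-a_4,
\]
so that $p$ is the value of $P$ at $L=R=x$. We say that $U$ is \emph{tridiagonal with symbol} $u\in\C[x]$ if $PU=u(X)$. The symbol is regarded as part of the data, and it is linear in $U$. The elements $XU$ and $UX$ are then tridiagonal with symbol $xu$. Every polynomial $h(X)$ is tridiagonal with symbol $ph$.

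Two operations are needed. The first is the derivative of a polynomial in the direction $V$, defined by linearity from $\partial_Vx^n=\sum_{i+j=n-1}X^iVX^j$. On monomials one sees that $\partial_{XV}u=X\partial_Vu$ and
\begin{equation}\label{der}
[X,\partial_Vu]=[u,V],\qquad \partial_V(xu)=\partial_{XV}u+Vu=\partial_{VX}u+uV.
\end{equation}
The second is the product
\[
U\circ V=XUV-\beta\,UXV+UVX-a_2UV,
\]
which visibly satisfies
\begin{equation}\label{circ1}
(XU)\circ V=X(U\circ V),\qquad (UX)\circ V=U\circ(XV),\qquad U\circ(VX)=(U\circ V)X.
\end{equation}
Moreover
\begin{equation}\label{circ2}
[X,U\circ V]=(PU)V-U(PV),
\end{equation}
since both sides equal $X^2UV-UVX^2-\beta(XUXV-UXVX)-a_2(XUV-UVX)$.

For tridiagonal $U,V$ with symbols $u,v$, define
\[
\fm UV=\tfrac12\big(U\circ V+V\circ U-\partial_Vu-\partial_Uv\big).
\]
This is a symmetric bilinear form with values in the algebra.

\begin{lemma}\label{form}
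For tridiagonal $U,V$ with symbols $u,v$, and for $h\in\C[x]$:

(i) $\fm UV$ commutes with $X$;

(ii) $\fm{XU}{V}=\fm{U}{VX}$;

(iii) $\fm{U}{h(X)}=-\tfrac12(uh)'$.
\end{lemma}

\begin{proof}
(i) By \eqref{circ2} and \eqref{der},
\[
2[X,\fm UV]=(uV-Uv)+(vU-Vu)-[u,V]-[v,U]=0.
\]
(ii) By \eqref{circ1}, and then by \eqref{circ2} and \eqref{der},
\begin{align*}
2\fm{XU}{V}-2\fm{U}{VX}&=[X,U\circ V]-\big(\partial_V(xu)-\partial_{VX}u\big)+\big(\partial_U(xv)-\partial_{XU}v\big)\\
&=(uV-Uv)-uV+Uv=0.
\end{align*}
(iii) We have $U\circ1+1\circ U=-\rho\{X,U\}-2a_2U=\partial_Up$, so $\fm U1=-\frac12\partial_1u=-\frac12u'$. By (ii), $\fm{U}{h(X)}=\fm{h(X)U}{1}$, and $h(X)U$ has symbol $uh$.
\end{proof}

\subsection{The relations in terms of the form}

\begin{lemma}\label{rewrite}
The pair $X,W$ satisfies \eqref{haw1}--\eqref{haw2} with $b_2=a_2$, $b_4=a_4$ if and only if $W$ is tridiagonal with symbol $F$ and $\fm WW=E-e_1F$.
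\end{lemma}

\begin{proof}
Relation \eqref{haw1} reads $PW=F$. When it holds,
\begin{equation}\label{cube}
\partial_Wx^3=(\beta+1)XWX+a_2\{X,W\}+a_4W+F,
\end{equation}
and so $\partial_WF=e_3XWX+\tilde b_1\{X,W\}+\tilde b_3W+e_1F$. Relation \eqref{haw2} therefore reads $W\circ W=\partial_WF-e_1F+E$.
\end{proof}

\section{The homomorphism to the Askey-Wilson algebra}
In this section, the form is evaluated on $Y$ and $XY$. This yields first the central element and then the homomorphism.

\begin{definition}
The algebra AW has generators $X,Y$ and relations
\begin{align}
[X,[X,Y]]&=\rho XYX+a_1X^2+a_2\{X,Y\}+a_3X+a_4Y+a_5,\label{aw1}\\
[Y,[Y,X]]&=\rho YXY+a_2Y^2+a_1\{X,Y\}+a_3Y+a_6X+a_7,\label{aw2}
\end{align}
where $a_1,\dots,a_7$ are scalars.
\end{definition}

Put $f=a_1x^2+a_3x+a_5$ and $g=a_6x+a_7$. The two relations say that $Y$ is tridiagonal with symbol $f$ and that $\fm YY=g$. With
\[
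K=Y\circ(XY)-\partial_Y(xf),
\]
the definition of the form gives at once
\begin{equation}\label{gram}
\fm YY=g,\qquad 2\fm{Y}{XY}=K+Xg,\qquad \fm{XY}{XY}=XK.
\end{equation}

Multiply \eqref{aw1} by $Y$ on the right, multiply \eqref{aw2} by $X$ on the left, and subtract. The result is the equality
\begin{equation}\label{N}
YX^2Y+a_1XYX+a_6X^2+a_7X=XY^2X+a_2YXY+a_4Y^2+a_5Y.
\end{equation}
We denote its common value by $N$.

\begin{lemma}\label{central}
The element
\begin{equation}\label{Om}
\begin{split}
\Omega={}&\beta N-(XY)^2-(YX)^2+a_1XYX+a_2YXY\\
&+(a_3+a_1a_2)\{X,Y\}+(a_7+a_2a_6)X+(a_5+a_1a_4)Y
\end{split}
\end{equation}
is central in AW, and $K=k(X)-\Omega$, where $k=\beta xg+(a_7+a_2a_6)x-a_1f$.
\end{lemma}

\begin{proof}
By \eqref{cube}, with $Y,f$ in place of $W,F$,
\begin{align*}
K={}&(XY)^2+(YX)^2-\beta YX^2Y-a_2YXY-(\beta+1)a_1XYX\\
&-(a_3+a_1a_2)\{X,Y\}-(a_5+a_1a_4)Y-a_1f.
\end{align*}
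Adding \eqref{Om}, with the left side of \eqref{N} for $N$, gives $K+\Omega=k$. Now $K$ commutes with $X$ by \eqref{gram} and Lemma \ref{form}(i), and hence so does $\Omega$. The exchange
\begin{equation}\label{swap}
X\leftrightarrow Y,\qquad a_1\leftrightarrow a_2,\qquad a_4\leftrightarrow a_6,\qquad a_5\leftrightarrow a_7
\end{equation}
swaps the two AW relations and the two sides of \eqref{N}, and leaves \eqref{Om} unchanged. Thus $\Omega$ commutes with $Y$ as well.
\end{proof}

We can now state the main result. Put $t=(\tau_1+\tau_2)x+\tau_4$, $h=\tau_3x+\tau_0$ and
\begin{equation}\label{kmn}
\kappa=\tau_1^2+\beta\tau_1\tau_2+\tau_2^2,\qquad \mu=(\tau_1+\tau_2)\tau_4+\tau_1\tau_2a_2,\qquad \nu=\tau_4^2+\tau_1\tau_2a_4.
\end{equation}

\begin{pr}\label{main}
Let $\tau_0,\dots,\tau_4$ be arbitrary scalars and let $W$ be given by \eqref{W}. Take $b_2=a_2$, $b_4=a_4$, and define the other structure constants through \eqref{FE} by
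\begin{align}
F&=tf+ph,\label{F}\\
E&=e_1F+(\kappa x+\mu)(k-\Omega)+(\mu x+\nu)g-\tfrac12\big(\tau_1\tau_2f^2+2tfh+ph^2\big)'.\label{E}
\end{align}
Then $\sX\mapsto X$, $\sW\mapsto W$ defines a homomorphism HAW $\to$ AW.
\end{pr}

Here $\Omega$ enters only $b_6$ and $b_7$, and the homomorphism is one of $\C[\Omega]$-algebras. In any quotient or representation of AW in which $\Omega$ is a scalar, all the structure constants are scalars.

\begin{proof}
We have $W=SY+h(X)$ with $S=\tau_1L+\tau_2R+\tau_4$. The element $SY$ is tridiagonal with symbol $tf$, so $W$ is tridiagonal with symbol \eqref{F}. By Lemma \ref{form}(ii) and the symmetry of the form, $S$ has the adjoint $S^*=\tau_1R+\tau_2L+\tau_4$. Multiplying out,
\[
S^*S=\tau_1\tau_2P+\kappa RL+\mu(L+R)+\nu.
\]
Therefore, by Lemma \ref{form}(ii), (iii) and \eqref{gram},
\begin{align*}
\fm{SY}{SY}=\fm{Y}{S^*SY}&=\tau_1\tau_2\fm{Y}{f(X)}+\kappa\fm{XY}{XY}+2\mu\fm{Y}{XY}+\nu\fm YY\\
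&=-\tfrac12\tau_1\tau_2(f^2)'+(\kappa X+\mu)K+(\mu X+\nu)g.
\end{align*}
Lemma \ref{form}(iii) also gives
\[
2\fm{SY}{h(X)}+\fm{h(X)}{h(X)}=-(tfh)'-\tfrac12(ph^2)'.
\]
Adding these two equations and using $K=k-\Omega$, we get $\fm WW=E-e_1F$ with $E$ as in \eqref{E}. Both $F$ and $E$ have degree at most three in $x$, so Lemma \ref{rewrite} applies.
\end{proof}

\begin{remark}
The exchange \eqref{swap}, together with $\tau_1\leftrightarrow\tau_2$ and $\tau_3\leftrightarrow\tau_4$, fixes $W$. Hence the pair $Y,W$ also satisfies HAW relations, with the exchanged constants.
\end{remark}

\section{The Heun operator of Askey-Wilson type}
In this section we recover the description of the Heun operator given in \cite[Propositions 4 and 5]{BTVZ}. Assume $q^4\neq1$, put $x=z+z^{-1}$ and $T^{\pm}\varphi(z)=\varphi(q^{\pm2}z)$, and let $\cX$ be multiplication by $x$.

\begin{pr}\label{oper}
For $\cW=A_1(z)T^++A_2(z)T^-+A_0(z)$ the following are equivalent.

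(a) For every $n$, $\cW$ sends polynomials in $x$ of degree $n$ to polynomials in $x$ of degree at most $n+1$.

(b) There are polynomials $Q$ and $p_1$, of degrees at most six and one, such that
\[
A_1(z)=\frac{Q(z)}{z(1-z^2)(1-q^2z^2)},\qquad A_2(z)=A_1(1/z),\qquad A_0+A_1+A_2=p_1(x).
\]

(c) $\cW=\tau_1\cX\cY+\tau_2\cY\cX+\tau_3\cX+\tau_4\cY+\tau_0$ for some scalars $\tau_i$ and some Askey-Wilson operator $\cY$, that is, an operator as in (b) with $Q=zQ_0(z)$, $\deg Q_0\le4$ and $p_1=0$.

In this case $\cX,\cW$ satisfy the HAW relations on $\C[x]$, with scalar structure constants.
\end{pr}

\begin{proof}
The points $x_\pm=T^\pm x$ satisfy
\begin{equation}\label{xpm}
x_++x_-=\beta x,\qquad x_+x_-=x^2+\beta^2-4.
\end{equation}
As is customary on such grids \cite{NSU}, we pass to divided differences. There are unique functions $c_i(z)$ such that, for all polynomials $\pi$,
\[
\cW\pi=c_0\,\pi(x)+c_1\,\pi[x_+,x_-]+c_2\,\pi[x_+,x,x_-].
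\]
If $\pi$ has degree $n$, the two divided differences are symmetric polynomials in their arguments, of degrees $n-1$ and $n-2$. By \eqref{xpm} they are polynomials in $x$ of at most these degrees. So (a) holds if each $c_i$ is a polynomial in $x$ of degree at most $i+1$. Taking $\pi=1,x,x^2$ in turn gives the converse. For such $c_i$ we have $A_0+A_1+A_2=c_0$, $A_2(z)=A_1(1/z)$ and
\[
A_1=\frac{c_2+(x_+-x)c_1}{(x_+-x)(x_+-x_-)}.
\]
The denominator is a nonzero multiple of $z^{-2}(1-z^2)(1-q^2z^2)$, so (a) implies (b). Both conditions define spaces of dimension nine, so they are equivalent.

In particular $\cY x$ is a polynomial in $x$. Its degree is at most one, because the coefficients of $\cY$ are bounded as $z\to\infty$. The coefficient of $T^\pm$ in the operator (c) is that of $\cY$ multiplied by $\tau_1x+\tau_2x_\pm+\tau_4$. This operator thus has the form (b), with
\[
Q=\big((\tau_1+q^2\tau_2)z^2+\tau_4z+\tau_1+q^{-2}\tau_2\big)Q_0,\qquad p_1=\tau_2\,\cY x+\tau_3x+\tau_0.
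\]
As $q^4\ne1$, the first factor of $Q$ is an arbitrary polynomial of degree at most two. Every $Q$ of degree at most six can be factored in this way, and $\tau_3,\tau_0$ then adjust $p_1$. Hence (b) and (c) are equivalent.

Finally, apply Section 2 to $\cX\in\operatorname{End}\C[x]$, with $a_2=0$ and $a_4=4-\beta^2$. By \eqref{xpm}, $P$ annihilates the two shift terms of $\cW$. So $P\cW$ is multiplication by $F=(P\cW)1$, a polynomial of degree at most three by (a). By Lemma \ref{form}(i), $\fm\cW\cW$ commutes with $\cX$, so it too is multiplication by its value on $1$. This value has degree at most three, since $\fm\cW\cW$ is a combination of words of length at most three in $\cX,\cW$. Lemma \ref{rewrite} now gives the HAW relations.
\end{proof}

\section{Conclusion}
The first HAW relation holds because $P$ commutes with $L$ and $R$, and the second because $L$ and $R$ are adjoint. The central element enters through \eqref{gram}: it is the only ingredient of the values of the form on $Y$ and $XY$ that is not a polynomial in $X$. Sections 2 and 3 use no basis of the AW algebra and divide by nothing other than $2$. Proposition \ref{main} therefore needs no genericity assumption, and it covers roots of unity and the Racah case $q=1$.

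\appendix
\section{Structure constants}
This appendix compares Proposition \ref{main} with the formulas of \cite{BTVZ}. It is not used in the proofs.

The central element of \cite[Lemma 3.2]{BTVZ} is written with $G=qYX-q^{-1}XY$ and $\tilde G=qXY-q^{-1}YX$. Its quartic part is
\[
(q-q^{-3})XYG-q^{-2}G^2=\tilde GG=q^2XY^2X+q^{-2}YX^2Y-(XY)^2-(YX)^2.
\]
Its other terms involve $G+\tilde G$, $G+q^{-2}\tilde G$ and $G+q^2\tilde G$, which are $q-q^{-1}$ times $\{X,Y\}$, $(1+q^{-2})YX$ and $(1+q^2)XY$ respectively. After these substitutions it becomes \eqref{Om}, with $\beta N$ written as $q^{-2}$ times the left side of \eqref{N} plus $q^2$ times the right side. The two central elements are thus equal.

Put $s=\tau_1+\tau_2$ and $r=\tau_1\tau_2$. The coefficients of \eqref{F} are
\begin{align*}
e_1&=sa_1-\rho\tau_3,& b_1&=sa_3+\tau_4a_1-\rho\tau_0-2\tau_3a_2,\\
b_5&=\tau_4a_5-\tau_0a_4,& b_3&=sa_5+\tau_4a_3-2\tau_0a_2-\tau_3a_4,
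\end{align*}
and those of \eqref{E} are
\begin{align*}
e_2={}&\beta\big(\kappa a_6-ra_1^2-2s\tau_3a_1+\rho\tau_3^2\big),\\
e_4={}&(\beta+1)\big(\kappa a_7+\mu a_6-ra_1a_3-s\tau_0a_1-s\tau_3a_3-\tau_3\tau_4a_1+\rho\tau_0\tau_3\big)\\
&+a_2\big(\kappa a_6-ra_1^2-2s\tau_3a_1+(2\beta-1)\tau_3^2\big),\\
b_6={}&-\kappa\Omega+\mu\big((\beta+2)a_7+a_2a_6\big)+\nu a_6-r\big(a_3^2+a_1a_2a_3+\beta a_1a_5\big)\\
&-s\big(2\tau_0a_3+2\tau_0a_1a_2+\tau_3a_1a_4+\beta\tau_3a_5\big)-\tau_4(2\tau_0a_1+\beta\tau_3a_3)\\
&+2\beta\tau_0\tau_3a_2+(\beta-1)\tau_3^2a_4+\rho\tau_0^2,\\
b_7={}&-\mu\Omega+\nu a_7-ra_5(a_3+a_1a_2)-s\tau_0(a_5+a_1a_4)-\tau_0\tau_4a_3+\tau_0^2a_2\\
&+(\beta-1)\tau_3(\tau_0a_4-\tau_4a_5).
\end{align*}
Apart from evident typographical slips, these agree with Appendix A of the arXiv version of \cite{BTVZ}, where $\tilde b_1,\tilde b_3$ are called $b_1',b_3'$, with one exception: the term $\rho\tau_3^2$ in $e_2$ is printed there with the opposite sign. The case $W=X$ confirms the sign above. Indeed, the cubic terms of \eqref{haw1}--\eqref{haw2} then give $e_1=-\rho$ and $\rho+e_2+(\beta+1)e_1=0$, that is, $e_2=\beta\rho$.

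\end{document}
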